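\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fu{\mathfrak{u}}
\newcommand\eps{\varepsilon}
\newcommand\bra[2]{{\langle#1,#2\rangle}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\htt{ht}

\begin{document}

\title[Modules of a given height in positive characteristic]
{Lower bounds for the dimension of a highest weight module
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstein, Guralnick and Stong found the least dimension of a complex
irreducible representation whose highest weight has height $t$.
We treat the same problem in every positive characteristic.
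For restricted weights we prove a lower bound of order $t^{h^\vee-1}$,
where $h^\vee$ is the dual Coxeter number, and show that this exponent is
optimal in every type. In type $A$ we find the exact minimum for every height
and every characteristic. In types $B$, $C$ and $D$ we give a sharp bound,
with all cases of equality, for all sufficiently large heights, uniformly in
the characteristic.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a simple, simply connected algebraic group of rank $n$ over an
algebraically closed field $K$ of characteristic $p>0$. Write $L(\lambda)$ for
the irreducible $G$-module with highest weight $\lambda=\sum a_i\omega_i$, the
fundamental weights being numbered as in \cite{bourbaki}. The {\it height} of
$\lambda$ is $\htt(\lambda)=\sum a_i$, and $\lambda$ is {\it restricted} if
every $a_i$ is less than $p$.

In characteristic $0$, Goldstein, Guralnick and Stong \cite{ggs} proved that
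the smallest module of height $t$ has highest weight $t\omega_s$, where
$\omega_s$ affords a smallest fundamental module. (Their published version
says {\it width} for height.) Their argument rests on the Weyl dimension
formula. In characteristic $p$ the dimensions are not known in general, and it
turns out that the bound of \cite{ggs} has the wrong order of magnitude in
every type except $A$. The right exponent is
$$d=h^\vee-1,$$
where $h^\vee$ is the dual Coxeter number; see Table~\ref{table1}.

\begin{table}[htbp]
\caption{The degree in $t$ of the bound of \cite{ggs}, and the exponent $d$}
\label{table1}
\[
\begin{array}{|l|c|c|c|c|c|c|c|c|c|}
\hline
 & A_n & B_n & C_n & D_n & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline\hline
\text{degree} & n & 2n-1 & 2n-1 & 2n-2 & 16 & 27 & 57 & 15 & 5\\ \hline
d & n & 2n-2 & n & 2n-3 & 11 & 17 & 29 & 8 & 3\\ \hline
\end{array}
\]
\end{table}

\begin{thm} \label{main1}
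Let $\lambda$ be restricted of height $t$, and set $m=\min(t,p-1)$. Then
$$
\dim L(\lambda)\ \ge\ \binom{m+d}{d}\ \ge\ \frac{t^d}{n^d\,d!}.
$$
The exponent $d$ is optimal: for each root system there are pairs
$(p,\lambda)$, with $\lambda$ restricted and $t\to\infty$, such that
$\dim L(\lambda)=O(t^d)$.
\end{thm}

For the classical groups we obtain exact results. In type $A$ there is no
hypothesis on $p$ or $\lambda$, and taking $p$ large recovers the theorem of
\cite{ggs} for this type.

\begin{thm} \label{main2}
Let $G=A_n$. If $\lambda$ is restricted of height $t$, then
$\dim L(\lambda)\ge\binom{n+t}{n}$, with equality if and only if
$\lambda=t\omega_1$ or $t\omega_n$.

If $\lambda$ is any dominant weight of height $t=\sum t_jp^j$, where
$0\le t_j<p$, then
$$
\dim L(\lambda)\ \ge\ \dim L(t\omega_1)=\prod_j\binom{n+t_j}{n},
$$
with equality if and only if $\lambda=\sum t_jp^j\omega_{i_j}$ with each
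$i_j\in\{1,n\}$.
\end{thm}

For $G=\mathrm{Spin}_N$ with $N\ge7$ we have $d=N-3$, and we set
$$
\phi(t)=\binom{t+d}{d}+2\binom{t+d-1}{d}+\binom{t+d-2}{d}.
$$
For $G=C_n$ with $n\ge2$ we set $\phi(t)=\frac12\left((2t+1)^n-1\right)$.

\begin{thm} \label{main3}
Let $G=\mathrm{Spin}_N$, $N\ge7$, or $G=C_n$, $n\ge2$. There is a constant
$t_0$, depending on the root system but not on $p$, such that
$$\dim L(\lambda)\ge\phi(t)$$
for every restricted $\lambda$ of height $t\ge t_0$. For such $\lambda$,
equality holds if and only if
\begin{enumerate}
\item $G=\mathrm{Spin}_N$, $p$ divides $2t+N-4$, and $\lambda=t\omega_1$ up to
a graph automorphism; or
\item $G=C_n$, $p=2t+1$, and $\lambda=\omega_{n-1}+(t-1)\omega_n$.
\end{enumerate}
\end{thm}

Thus the bound is attained in every sufficiently large characteristic. For
weights that avoid the end of the Dynkin diagram we also have sharp bounds
with no lower restriction on the height.

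\begin{thm} \label{main4}
Let $p$ be odd and let $\lambda$ have height $t<p$.
\begin{enumerate}
\item If $G=B_n$, $n\ge3$, and $a_n=0$, or if $G=D_n$, $n\ge4$, and
$a_{n-1}=a_n=0$, then $\dim L(\lambda)\ge\phi(t)$.
\item If $G=C_n$, $n\ge2$, and $a_n=0$, then
$\dim L(\lambda)\ge\binom{2n+t-1}{t}$.
\end{enumerate}
\end{thm}

Two questions are left open. First, we do not compute $t_0$. Some threshold is
needed in type $C$, where symmetric powers of the natural module are smaller
than $\phi(t)$ for small $t$; we do not know whether one is needed for
$\mathrm{Spin}_N$ with $p$ odd. Second, for the exceptional groups we determine
the exponent but not the best constant.

Earlier general lower bounds in characteristic $p$, such as those of
Guralnick, Larsen and Tiep \cite{glt} and of Bisatt and Lombardo \cite{bil},
count the distinct weights of $L(\lambda)$ by means of Premet's theorem
\cite{premet}. We use that method in type $A$. There are only $O(t^n)$ weights,
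so it cannot reach the exponent $d$ outside types $A$ and $C$.
L\"ubeck \cite{lubeck} and Mart\'\i nez \cite{martinez} list the modules whose
dimension is small compared with the rank. Bezrukavnikov and Losev \cite{bl}
fix a regular rational central character and let $p\to\infty$. They show that
the dimensions of the simple modules grow like $p^{(\dim\mathcal O)/2}$ for
nilpotent orbits $\mathcal O$. As the minimal orbit has dimension $2d$, this
explains our exponent, although it does not give a bound uniform in $\lambda$.
The modules in Theorem~\ref{main3}(2) are those of Zalesski and Suprunenko
\cite{zs}.

We use the following standard results; see \cite{jantzen}. If $\lambda$ is
restricted, then $L(\lambda)$ is irreducible for $\g=\mathrm{Lie}(G)$ (Curtis).
Its weights are the conjugates of the dominant weights $\mu\le\lambda$,
provided that $p\ne2$ if there are two root lengths and $p\neq3$ for $G_2$
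(Premet \cite{premet}; due to Suprunenko in type $A$). For a standard Levi
subgroup with root system $\Phi_J$, the weight spaces of $L(\lambda)$ with
weights in $\lambda+\ZZ\Phi_J$ form its irreducible module of highest weight
$\lambda$ (Smith \cite{smith}).

Throughout, $\Phi$ is the root system, $W$ the Weyl group, and $B$ the positive
Borel subgroup, with Lie algebra $\fb$. The root vectors $e_\gamma$ come from a
Chevalley basis, $f_\gamma=e_{-\gamma}$ and $f_i=f_{\alpha_i}$. We write
$L=L(\lambda)$ and $v$ for a highest weight vector. For restricted $\lambda$
we have $f_i^jv\ne0$ exactly when $j\le a_i$.

In Section~\ref{sec:min} we prove the inequality of Theorem~\ref{main1} by
restricting to a Heisenberg subalgebra. Section~\ref{sec:pbw} gives a finer
estimate in terms of Hilbert functions of $B$-orbits. The classical types are
treated in Sections~\ref{sec:A}--\ref{sec:C}. Section~\ref{sec:EFG} shows that
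the exponent is optimal for the exceptional groups.

\section{Modules of a given height} \label{sec:min}

Heisenberg subgroups and subalgebras are a familiar source of lower bounds;
see Landazuri and Seitz \cite{ls} and Joseph \cite{joseph}. Here the centre
acts nilpotently, and we need the following lemma.

\begin{lemma} \label{heis}
Let $\fh$ be the Lie algebra over $K$ with basis $x_i,y_i$ $(1\le i\le d-1)$
and $z$, in which $[x_i,y_i]=z$ and all other pairs of basis vectors commute.
Let $M$ be an $\fh$-module and $u\in M$, with $z^mu\ne0$ for some $m<p$.
Suppose that, for some $0\le r\le d-1$,
\begin{enumerate}
\item $x_iu=0$ for $i>r$;
\item $\fh$ and $M$ are compatibly graded by a lattice, $u$ and the basis
vectors are homogeneous, and the degrees of $x_1,\dots,x_r,z$ are linearly
independent.
\end{enumerate}
Then $\dim M\ge\binom{m+d}{d}$.
\end{lemma}

\begin{proof}
Let $\fh_r$ be the span of $z$ and the $x_i,y_i$ with $i\le r$. Grade it by
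$\ZZ^r$, so that $x_i$ has degree the $i$th unit vector and $z$ has degree $0$.
We claim that a graded $\fh_r$-module $Z$ with $z^mZ\ne0$, $m<p$, has dimension
at least $\binom{m+r+1}{r+1}$, provided that $z$ is nilpotent on $Z$.

This is clear for $r=0$. For $r>0$ write $Z=\bigoplus Z_i$ according to the
last coordinate of the degree. Each $Z_i$ is a graded $\fh_{r-1}$-module, and
we may assume that $z^mZ_0\ne0$. Let $0\le j\le m$. Since
$(\operatorname{ad}x_r)^j(y_r^j)=j!\,z^j$, there is an $l$ with
$$
x_r^{j-l}y_r^jx_r^lz^{m-j}Z_0\ne0 .
$$
As $z$ is central, $z^{m-j}$ is nonzero on each of the $j+1$ spaces
$Z_l,Z_{l-1},\dots,Z_{l-j}$. We can therefore choose distinct $i_0,\dots,i_m$
with $z^{m-j}Z_{i_j}\ne0$. By induction,
$\dim Z\ge\sum_{j=0}^m\binom{m-j+r}{r}=\binom{m+r+1}{r+1}$, as claimed.

We may assume that $M$ is finite-dimensional, so that $z$ is nilpotent by (2).
Take $Z=U(\fh_r)u$. By (2) it is $\ZZ^r$-graded. The claim, applied to $z^cZ$,
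gives $\dim z^cZ\ge\binom{m-c+r+1}{r+1}$ for $c\le m$. By (1), the $x_i$ with
$i>r$ kill $Z$.

For each multi-index $\mathbf c=(c_{r+1},\dots,c_{d-1})$ with
$|\mathbf c|\le m$, choose a complement $Z_{\mathbf c}$ in $Z$ to the kernel of
$z^{|\mathbf c|}$. Suppose that $\sum y^{\mathbf c}w_{\mathbf c}=0$ with
$w_{\mathbf c}\in Z_{\mathbf c}$ not all zero. Choose $\mathbf c$ with
$w_{\mathbf c}\neq0$ and $|\mathbf c|$ maximal. Applying $x^{\mathbf c}$ gives
$\mathbf c!\,z^{|\mathbf c|}w_{\mathbf c}=0$, a contradiction. Hence
\[
\dim M\ge\sum_{|\mathbf c|\le m}\binom{m-|\mathbf c|+r+1}{r+1}
=\binom{m+d}{d}.\qedhere
\]
\end{proof}

Let $\beta$ be a long positive root. There are $2h^\vee-4$ roots $\gamma$ with
$\bra{\gamma}{\beta^\vee}=-1$. They fall into $d-1$ pairs
$\{\gamma,-\beta-\gamma\}$, which we call the {\it $\beta$-pairs}. Suppose that
$p\ne2$, and that $p\ne3$ if $G=G_2$. Then the structure constants are nonzero
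in $K$, so these $e_\gamma$ and $z=f_\beta$ span a copy $\fh_\beta$ of $\fh$.
Either member of a pair can be taken as $x_i$.

\begin{proof}[Proof of the inequalities in Theorem~\ref{main1}]
The second inequality holds because $t\le n(p-1)$, so that $m\ge t/n$.

Every nonzero weight has at least $h^\vee$ conjugates under $W$, which settles
the case $m\le1$, and in particular $p=2$. If $G=G_2$, $p=3$ and $m=2$, then
either $\lambda$ has $12$ conjugates, or $\lambda=2\omega_i$ and the weights
$\lambda$ and $\lambda-\alpha_i$ together have at least $12$ conjugates. As
$12>\binom53$, we may assume that the algebras $\fh_\beta$ are available.

For this proof only, number the simple roots so that $\alpha_1$ is long and
each later one is adjacent to an earlier one. Since $a_1\le m\le t$, we can
write
$$
m=a_1+\dots+a_j+i,\qquad j\ge1,\quad 0\le i\le a_{j+1},
$$
with $i=0$ if $j=n$. Put $w=s_j\cdots s_2$ and $\beta=w\alpha_1$. A long root
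$\delta$ satisfies $|\bra{\gamma}{\delta^\vee}|\le1$ for all roots
$\gamma\ne\pm\delta$. By induction on $j$ it follows that
$\beta^\vee=\alpha_1^\vee+\dots+\alpha_j^\vee$, and that
$\bra{\alpha_{j+1}}{\beta^\vee}=-1$ if $j<n$.

The vector $u=f_{j+1}^iv$ (or $u=v$ if $j=n$) is nonzero. It is killed by
$e_\gamma$ for every positive $\gamma\ne\alpha_{j+1}$, and its weight takes the
value $m$ on $\beta^\vee$. Thus $e_\beta^mf_\beta^mu=(m!)^2u\ne0$.

Suppose that a $\beta$-pair consists of two negative roots $-\delta,-\delta'$.
Then $w^{-1}\delta+w^{-1}\delta'=\alpha_1$, so $w^{-1}$ makes one of
$\delta,\delta'$ negative. That one belongs to the list
$$
\delta_l=s_j\cdots s_{l+1}\alpha_l\ \in\ \alpha_l+\ZZ\alpha_{l+1}+\dots+
\ZZ\alpha_j\qquad(2\le l\le j).
$$
The roots $\beta,\delta_2,\dots,\delta_j$ and (if $j<n$) $\alpha_{j+1}$ are
linearly independent. Every $\beta$-pair that contains neither $\alpha_{j+1}$
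nor any $-\delta_l$ contains a positive root $\gamma$ with $e_\gamma u=0$.
So Lemma~\ref{heis} applies to $\fh_\beta$ and $M=L$, graded by weights.
\end{proof}

\section{Orbits of the Borel subgroup} \label{sec:pbw}

In this section $p>3$ and $\lambda$ is restricted. Let $F_c=U_c(\g)v$, where
$U_c(\g)$ is the usual filtration of the enveloping algebra. Then
$$
\bigoplus_c F_c/F_{c-1}=S/I,\qquad S=\Sym(\g/\fb)=K[f_\gamma:\gamma>0],
$$
where $I$ is a homogeneous $B$-stable ideal. Call a monomial {\it standard} if
it is not in $I$. Divisors of standard monomials are standard. A monomial which
has the least degree among those of its weight is standard if and only if the
corresponding product of root vectors does not kill $v$.

We view $S$ as the ring of polynomial functions on $(\g/\fb)^*$, with basis
$\xi_\gamma$ dual to the $f_\gamma$. The closure $X_\beta$ of $B\xi_\beta$ is an
irreducible cone; let $h_\beta$ be its Hilbert function. For long simple
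$\beta$ these cones are the orbital varieties of the minimal nilpotent orbit,
and the next lemma is a quantitative form of the usual associated variety
argument.

\begin{lemma} \label{orbit}
Let $J$ be a set of simple roots such that $\Phi_J$ has type $A_1$,
$A_1\times A_1$ or $A_2$. Let $\beta$ be the highest root of a component of
$\Phi_J$, and put $S_J=K[f_\gamma:\gamma\in\Phi_J^+]$. Then
$$
\dim F_c/F_{c-1}\ge\sum h_\beta(j),
$$
where the sum is over the standard monomials $yf_\beta^j\in S_J$ of degree $c$,
with $y$ not divisible by $f_\beta$.
\end{lemma}

Let $H_{e,s}(j)$ be the coefficient of $x^j$ in $(1-x^s)/(1-x)^{e+1}$. This is
the Hilbert function of a hypersurface of degree $s$ in $e+1$ variables. We
have
$$
\sum_{j\le c}H_{e,s}(j)=H_{e+1,s}(c)\sim s\,c^e/e!.
$$

\begin{lemma} \label{hilb}
\begin{enumerate}
\item If $\dim X_\beta\ge e$ and there are at least $e+s-1$ roots
$\gamma\ge\beta$, then $h_\beta(j)\ge H_{e,s}(j)$ for all $j$.
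\item The dimension of $X_\beta$ is at least $d$ if $\beta$ is a long simple
root, at least $d-1$ if $\beta$ is the sum of two adjacent long simple roots,
and at least $2n-1$ if $\beta$ is a short simple root of $B_n$ or $C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{orbit}]
Let $\pi:S\to S_J$ set the other variables equal to $0$. It is a projection
onto a sum of weight spaces, so $\pi(I)\subset I$. A monomial in $S_J$ is
determined by its weight and degree, so $I\cap S_J$ is spanned by monomials.
Let $U^J$ be the unipotent radical of the standard parabolic subgroup defined by
$J$. It fixes $S_J$ pointwise. The root groups of $\Phi_J^+$ fix $\xi_\beta$,
so $B\xi_\beta=K^\times U^J\xi_\beta$.

For each $j$ choose a space $C_j$ of forms of degree $j$, of dimension
$h_\beta(j)$, which restricts injectively to $X_\beta$. It suffices to show
that $x=\sum y\,x_y$ is not in $I$, where $y$ runs over the monomials in the
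statement and the $x_y\in C_{c-\deg y}$ are not all zero. Choose $y_0$ of least
degree with $x_{y_0}\ne0$, and $g\in U^J$ with $x_{y_0}(g\xi_\beta)\ne0$. In
$$
\pi(g^{-1}x)=\sum y\,\pi(g^{-1}x_y)
$$
the standard monomial $y_0f_\beta^{c-\deg y_0}$ has coefficient
$x_{y_0}(g\xi_\beta)$. Hence $\pi(g^{-1}x)\notin I$, and so $x\notin I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hilb}]
If $\gamma$ and $\beta+\gamma$ are positive roots, then $e_\gamma\xi_\beta$ is
a nonzero multiple of $\xi_{\beta+\gamma}$. Every root $\gamma\ge\beta$ is
reached from $\beta$ by adding simple roots one at a time, so the span of
$X_\beta$ contains all these $\xi_\gamma$. If $\dim X_\beta>e$, then (1)
follows from Noether normalization. If $\dim X_\beta=e$, then its degree
exceeds its codimension in its span, and so is at least $s$. A general
projection maps $X_\beta$ onto a hypersurface of the same degree in $K^{e+1}$
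(see \cite[Lecture 18]{harris}). This proves (1).

The tangent space to $B\xi_\beta$ shows that $\dim X_\beta$ exceeds the number
of $\gamma>0$ with $\beta+\gamma\in\Phi$. For long simple $\beta$, every
$\beta$-pair contains a positive root. For $\beta=\alpha_k+\alpha_l$, so does
every pair but $\{-\alpha_k,-\alpha_l\}$. For short simple $\beta$ in $B_n$ or
$C_n$, there are $4(n-1)$ roots $\gamma$ with $\beta+\gamma\in\Phi$, and
$\gamma\mapsto-\beta-\gamma$ exchanges the positive and negative ones.
\end{proof}

\section{Type A} \label{sec:A}

We need a sumset inequality of a well-known kind, going back to Freiman. We
include a proof, which also controls equality.

\begin{lemma} \label{sumset}
Let $r\ge1$, and let $P_1,\dots,P_t$ be finite subsets of $\ZZ^r$, each of
affine dimension $r$. Then $|P_1+\dots+P_t|\ge\binom{t+r}{r}$. If equality
holds, then it holds for every subfamily of the $P_i$.
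\end{lemma}

\begin{proof}
Let $R$ be the Laurent polynomial ring over $\QQ$ in $r$ variables, and
$\mathfrak m$ the ideal of the point $(1,\dots,1)$. Let $R_i$ be the span of the
monomials with exponents in $P_i$. Then $\dim R_1\cdots R_t=|\sum P_i|$. Each
$R_i$ maps onto $R/\mathfrak m^2$, so $R_1\cdots R_t$ maps onto
$R/\mathfrak m^{t+1}$. This gives the inequality, and it is strict exactly when
$R_1\cdots R_t\cap\mathfrak m^{t+1}\ne0$. Since each
$R_i\cap\mathfrak m$ is nonzero, strictness for a subfamily implies strictness
for the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\lambda=\omega_{i_1}+\dots+\omega_{i_t}$ be restricted, and let $P_j$ be
the set of weights of $L(\omega_{i_j})$. By Premet's theorem, each element of
$\sum P_j$ is a weight of $L$. Lemma~\ref{sumset} gives
$\dim L\ge\binom{n+t}{n}$. If equality holds, then $|P_j|=n+1$, so each
$i_j$ is $1$ or $n$. If $n\ge2$ and both occur, then two of the $P_j$ have a sum
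of size $n^2+n+1>\binom{n+2}{2}$, which is impossible. Conversely,
$L(t\omega_1)$ and $L(t\omega_n)$ are subquotients of symmetric powers of
dimension $\binom{n+t}n$.

In general write $\lambda=\sum p^j\lambda^{(j)}$, with $\lambda^{(j)}$
restricted of height $s_j$. Put
$b(s)=\binom{n+s}{n}=\prod_{i=1}^n(1+s/i)$. By Steinberg's tensor product
theorem, $\dim L\ge\prod b(s_j)$. Suppose that $s_j=r+ps$ with $0\le r<p$ and
$s>0$; then $n\ge2$. We have $1+(r+ps)/i\ge(1+r/i)(1+s/i)$, strictly for
$i\ge2$. Hence
$$
b(s_j)b(s_{j+1})>b(r)b(s)b(s_{j+1})\ge b(r)b(s+s_{j+1}).
$$
So carrying in base $p$ preserves $\sum s_jp^j=t$ and strictly decreases the
product. Thus $\prod b(s_j)\ge\prod b(t_j)$, with equality only if $s_j=t_j$
for all $j$. The restricted case now gives the result.
\end{proof}

\section{Types B and D} \label{sec:BD}

Let $G=\mathrm{Spin}_N$, $N\ge7$. Write weights as $\mu=\sum\mu_i\eps_i$, and
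put $Q_e=H_{e,2}$, with $Q_e(j)=0$ for $j<0$. Then
$$
\phi(t)=Q_{d+1}(t)+Q_{d+1}(t-1)=Q_{d+2}(t)-Q_{d+2}(t-2)\sim4t^d/d!.
$$

\begin{proof}[Proof of Theorem~\ref{main4}(1)]
All weights of $L$ have integer coordinates, and the first and last coordinates
of $\lambda$ are $t$ and $0$. For $i,j\in\{0,1\}$ let $M_{ij}$ be the sum of the
weight spaces with $\mu_1\ge i$ and $\mu_n\ge j$. The Weyl group can change the
signs of $\mu_1$ and $\mu_n$ independently, so $\dim L=\sum\dim M_{ij}$.

Take $\beta=\eps_1-\eps_n$. No root vector of $\fh_\beta$ raises $\mu_1$ or
lowers $\mu_n$, so $M_{ij}$ can be viewed as a subquotient of the
$\fh_\beta$-module $L$. Since $\bra{\lambda}{\beta^\vee}=t<p$, we have
$z^tv\ne0$. So if $t\ge i+j$, then $u=z^jv$ satisfies $z^{t-i-j}u\ne0$ in
$M_{ij}$.

The $\beta$-pairs of negative roots are $\{\eps_l-\eps_1,\eps_n-\eps_l\}$ for
$1<l<n$, and $\beta$ and these $\eps_l-\eps_1$ are linearly independent. Each
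other pair contains a positive root, whose root vector kills $u$. By
Lemma~\ref{heis}, $\dim M_{ij}\ge\binom{t-i-j+d}{d}$. Now sum over $i$ and $j$.
\end{proof}

The rest of this section proves Theorem~\ref{main3} for $\mathrm{Spin}_N$.
Since $t\le n(p-1)$, we may assume that $p$ is large.

\subsection{Preliminary estimates}
There are $d+1$ roots $\gamma\ge\alpha_1$. For any simple root not conjugate to
$\alpha_1$ under a graph automorphism, there are at least $d+2$. If $\beta$ is
the sum of two adjacent long simple roots, there are at least $d$ roots
$\gamma\ge\beta$: one for each coefficient sum from $2$ to that of the highest
root, and in type $D$ two with the same coefficient sum. So Lemma~\ref{hilb}
gives
\begin{equation} \label{hs}
h_{\alpha_k}\ge Q_d,\qquad h_\beta\ge Q_{d-1},\qquad
h_{\alpha_k}\ge H_{d,3}\ \text{ if $\alpha_k$ is not conjugate to $\alpha_1$},
\end{equation}
where conjugacy again refers to graph automorphisms.

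Let $\eta$ be a coweight with $|\bra{\gamma}{\eta}|\le1$ for all roots $\gamma$,
and let $w_0$ be the longest element of $W$. On the weights of $F_c$, the value
of $\eta$ is at least $\bra\lambda\eta-c$. On those of $w_0F_{c'}$ it is at
most $\bra{w_0\lambda}\eta+c'$. Therefore
\begin{equation} \label{double}
\dim L\ge\dim F_c+\dim F_{c'}\qquad\text{if }\
c+c'<\bra{\lambda-w_0\lambda}{\eta}.
\end{equation}

If $k\ne l$ are not adjacent, then $f_l^if_k^j$ is standard for $i\le a_l$ and
$j\le a_k$. By Lemma~\ref{orbit} and \eqref{hs},
\begin{equation} \label{apart}
\dim F_c\ge\sum_{i=0}^{a_l}Q_{d+1}\bigl(\min(c-i,a_k)\bigr).
\end{equation}

\begin{lemma} \label{adjacent}
Let $\alpha_k$ and $\alpha_l$ be adjacent long simple roots.
\begin{enumerate}
\item If $c\le a_k+a_l$, then
$$
\dim F_c\ge\sum_{i=0}^{a_k}Q_d\bigl(\min(c-i,p-1)\bigr)
+\sum_{i=1}^{a_l}Q_d\bigl(\min(c-i,p-1)\bigr).
$$
\item If $0\le 2r\le\min(a_k,a_l,a_k+a_l+1-p)$, then $\dim L\ge(r+1)^2Q_d(r)$.
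\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\alpha_k+\alpha_l$, $a=a_k$ and $b=a_l$. In divided powers, the
extremal vector $f_k^{(a+b)}f_l^{(b)}v$ equals $\pm f_\beta^{(b)}f_k^{(a)}v$,
because $f_k^{(i)}v=0$ for $i>a$. So $f_k^af_\beta^bv\ne0$. Also
$$e_{\alpha_l}f_k^if_\beta^jv=\pm jf_k^{i+1}f_\beta^{j-1}v.$$
Hence $f_k^{a+b-j}f_\beta^jv\ne0$ for $b\le j\le\min(a+b,p-1)$. These monomials
have the least degree for their weight. Passing to divisors, we see that
$f_k^if_\beta^j$ is standard whenever $i\le a$, $i+j\le a+b$ and $j<p$. The same
holds with $k$ and $l$ exchanged. Now (1) follows from Lemma~\ref{orbit} and
\eqref{hs}.

By the sum formula \cite[II.8.19]{jantzen}, every weight of the radical of the
$\mathrm{SL}_3$ Weyl module with highest weight $(a,b)$ is at most
$\lambda-(a+b+2-p)\beta$. So in (2), Smith's theorem shows that
$\lambda-2r\beta$ has the same multiplicity in $L$ as in characteristic $0$,
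namely $2r+1$. There are just $2r+1$ monomials of weight $-2r\beta$, so all are
standard. Apply Lemma~\ref{orbit} to the divisors of $f_k^rf_l^rf_\beta^r$.
\end{proof}

\subsection{Reduction to $t\omega_1$}
Suppose that there is a sequence of pairs $(p,\lambda)$, with $\lambda$
restricted, $t\to\infty$ and $\dim L\le\phi(t)$, in which no $\lambda$ is
$t\omega_1$ up to a graph automorphism. Passing to a subsequence, we may assume
that $a_i/t\to x_i$ for each $i$, where $\sum x_i=1$.

Since $\dim L=O(t^d)$, \eqref{apart} shows that $x_kx_l=0$ for distinct
nonadjacent $k,l$. In type $B$, Lemmas~\ref{orbit} and~\ref{hilb} give
$\dim L\ge\binom{a_n+d+1}{d+1}$, so $x_n=0$. Thus $x$ is supported on one long
simple root or on two adjacent ones. In type $D_4$ we apply a graph automorphism
so that the support lies in $\{1,2\}$.

If the support contains no spin node, take $\eta=\eps_1$. Otherwise $G=D_n$ with
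$n\ge5$, the support does not contain $1$, and we take
$\eta=\frac12\sum\eps_i$. In both cases $\bra{\omega_i-w_0\omega_i}{\eta}\ge2$
for all $i$ in the support. By \eqref{double}, there are integers $c_0\sim t$
such that
\begin{equation} \label{twice}
\dim L\ge2\dim F_c\qquad\text{for } c\le c_0.
\end{equation}

\smallskip\noindent{\it Case 1: the support is $\{k,l\}$.}
The bound in Lemma~\ref{adjacent}(2) has order $r^{d+1}$, so
$a_k+a_l\le p+o(t)$. Hence $c=\min(c_0,a_k+a_l,p-1)\sim t$. By
Lemma~\ref{adjacent}(1) and \eqref{twice},
$$
\dim L\ge\bigl((1-x_l^d)+(1-x_k^d)+o(1)\bigr)\,4t^d/d!.
$$
Since $x_k^d+x_l^d<1$, this eventually exceeds $\phi(t)$.

\smallskip\noindent{\it Case 2: the support is $\{k\}$ with $k\ne1$.}
Take $c=\min(c_0,a_k)\sim t$. By Lemma~\ref{orbit}, \eqref{hs} and
\eqref{twice}, we have $\dim L\ge2H_{d+1,3}(c)\sim6t^d/d!$, which is again too
large.

\smallskip\noindent{\it Case 3: the support is $\{1\}$.}
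If $a_l>0$ for some $l\ge3$, then \eqref{apart} and \eqref{twice} give
$\dim L\ge(8+o(1))t^d/d!$. So eventually $\lambda=a_1\omega_1+a_2\omega_2$ with
$1\le a_2=o(t)$. Apply Lemma~\ref{adjacent}(1) with $c\in\{t-1,t\}$. Since
$p-1\ge a_1\ge c-a_2$, the truncation at $p-1$ affects at most $a_2$ terms of
the first sum, and changes each by $O(a_2t^{d-2})$. Thus
$$
\dim F_c\ge Q_{d+1}(c)-Q_{d+1}(c-a_1-1)-O(a_2^2t^{d-2})+a_2Q_d(c-a_2).
$$
The second term is $O(a_2^d)$, and the last is asymptotic to
$2a_2t^{d-1}/(d-1)!$. Hence eventually $\dim F_c>Q_{d+1}(c)$. Since
$\bra{\lambda-w_0\lambda}{\eps_1}=2t$, \eqref{double} gives $\dim L>\phi(t)$.

\smallskip
So no such sequence exists, and it remains to consider $t\omega_1$.

\subsection{The weight $t\omega_1$}
Let $\lambda=t\omega_1$ with $2\le t<p$. By Lemma~\ref{orbit},
$\dim F_c/F_{c-1}\ge Q_d(c)$ for $c\le t$. So $\dim L\ge\phi(t)$ by
\eqref{double}, and equality forces $\dim F_2/F_1=Q_d(2)$.

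The rest is a classical computation with harmonic polynomials. Identify the
symmetric algebra of the natural module with $K[x,y,w_1,\dots,w_{N-2}]$, where
$x$ is a highest weight vector and $G$ preserves
$$
q=2xy+\sum w_i^2\qquad\text{and}\qquad
\Delta=2\partial_x\partial_y+\sum\partial_{w_i}^2 .
$$
For $j<p$ the map $\Delta$ from degree $j$ to degree $j-2$ is onto, so its
kernel $\mathcal H_j$ has dimension $Q_{d+2}(j)$. For $g\in\mathcal H_{t-2}$ we
have $\Delta(qg)=2(2t+N-4)g$. If $p$ divides $2t+N-4$, then $L$ is therefore a
composition factor of $\mathcal H_t/q\mathcal H_{t-2}$, which has dimension
$\phi(t)$. So $\dim L=\phi(t)$.

Conversely, suppose that $\dim L=\phi(t)$. The operators
$Y_i=w_i\partial_x-y\partial_{w_i}$ span the abelian nilradical $\fu^-$, of
dimension $d+1$, opposite to the stabilizer of $Kv$. Since
$Q_d(2)=\dim\Sym^2\fu^--1$, the annihilator of $v$ in $\Sym^2\fu^-$ is a line.
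This line is stable under $\mathrm{Spin}_{N-2}$, so it is spanned by
$\sum Y_i^2$. Now
$$
(w_1\partial_y-x\partial_{w_1})\sum Y_i^2\,x^t=-(2t+N-4)\,Y_1x^t .
$$
The same relation holds for $v$, because $L$ is a quotient of the module
generated by $x^t$. As $\dim F_1/F_0=d+1$, we have $Y_1v\ne0$. Hence $p$
divides $2t+N-4$. This proves Theorem~\ref{main3} in types $B$ and $D$.

\section{Type C} \label{sec:C}

Let $G=C_n$, $n\ge2$, with $p$ odd. We identify weights with vectors in $\ZZ^n$.

\begin{proof}[Proof of Theorem~\ref{main4}(2)]
Write $\lambda=\omega_{i_1}+\dots+\omega_{i_t}$ with each $i_j<n$. Let $P_j$ be
the set of pairs $(x,y)\in\ZZ_{\ge0}^n\times\ZZ_{\ge0}^n$ such that $x+y$ has
$i_j$ entries equal to $1$ and the rest $0$. The $P_j$ affinely span parallel
hyperplanes of dimension $2n-1$. If $(x,y)\in\sum P_j$, then $\nu=x+y$ is a
weight of $L$ by Premet's theorem. Its coordinate sum is maximal, and
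$0\le\nu_i\le t<p$. So $\nu$ is the highest weight of a composition factor, of
dimension $\prod(\nu_i+1)$, for the long root subgroup $\mathrm{SL}_2^n$. At
most $\prod(\nu_i+1)$ pairs $(x,y)$ have sum $\nu$. Thus
$\dim L\ge|\sum P_j|$, and Lemma~\ref{sumset} applies.
\end{proof}

Now let $\lambda$ be restricted. Let $M=\mathrm{GL}_n$ be the Levi subgroup
obtained by omitting $\alpha_n$, and $\fu$ the corresponding positive
nilradical. Write $L=\bigoplus L_c$, where $L_c$ is the sum of the weight spaces
$\mu$ for which $\alpha_n$ has coefficient $c$ in $\lambda-\mu$. Put
$z_i=f_{2\eps_i}$, so that $z_iL_c\subset L_{c+1}$.

\begin{lemma} \label{inj}
If $2c+1\le a_n$, then each $z_i$ is injective on $L_c$.
\end{lemma}

\begin{proof}
The $z_i$ are conjugate under $M$, so we need only consider $z=z_n=f_n$. Suppose
that $0\ne w\in L_c$ and $zw=0$. Since $L$ is irreducible for $\g$, no nonzero
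vector of $L_j$ with $j>0$ is killed by $\fu$. So there are
$x_1,\dots,x_c\in\fu$ with $0\ne x_1\cdots x_cw\in L_0$. As
$(\operatorname{ad}z)^3=0$, the equation $z^jw'=0$ implies $z^{j+2}xw'=0$ for
all $x\in\g$. Hence $z^{2c+1}$ has a nonzero kernel on $L_0$. This kernel is
$B$-stable, since $B$ acts on $L_0$ through $B\cap M$, which normalizes $Kz$. So
it contains $v$, contrary to $2c+1\le a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} in type $C$]
Consider any sequence of pairs $(p,\lambda)$, with $\lambda$ restricted,
$t\to\infty$ and $\dim L\le\phi(t)\sim2^{n-1}t^n$. For $k<n$,
Lemmas~\ref{orbit} and~\ref{hilb} give $\dim L\ge\binom{a_k+2n-1}{2n-1}$. Since
$2n-1>n$, the number $s=t-a_n$ is $o(t)$, and hence $o(p)$.

By Premet's theorem, every $\mu\in\ZZ^n$ with all $|\mu_i|\le a_n$, and with
coordinate sum of the same parity as that of $\lambda$, is a weight of $L$. This
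gives $(2^{n-1}+o(1))t^n$ weights. Suppose that a weight $\mu$ of $L_1$ has
multiplicity at least $2$. By Lemma~\ref{inj}, so does $\mu-2\sum m_i\eps_i$
whenever $m_i\ge0$ and $2\sum m_i<a_n$. This adds a positive multiple of $t^n$
to the dimension, which is impossible for large $t$. So we may assume that all
weights of $L_1$ have multiplicity $1$.

The vector $f_nv\in L_1$ is a highest weight vector for $\mathrm{SL}_n$, of
weight $\sum_{i<n}a_i\omega_i+2\omega_{n-1}$. As $s=o(p)$, this weight lies in
the lowest alcove, so its irreducible module has the same character as in
characteristic $0$. Suppose that $a_k>0$ for some $k\le n-2$, and take the
largest such $k$. Then $\lambda-\alpha_k-\dots-\alpha_n$ has multiplicity
$n-k\ge2$ in that module, a contradiction. Hence
$\lambda=s\omega_{n-1}+a\omega_n$, where $a=a_n$. If $s=0$, then $L$ has
$\phi(t)+1$ weights. So $s\ge1$.

Put $\alpha=\alpha_{n-1}$ and $\beta=\alpha_n$, and work in the subalgebra of
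type $C_2$ with these simple roots. Let $E$ be the span of the $f_\alpha^iv$,
and $Y$ the span of $f_\beta,f_{\alpha+\beta},f_{2\alpha+\beta}$. The
generalized Verma module induced from $E$ maps to $L$, injectively on $E$, and
its next layer is $Y\otimes E$. Since $s+2<p$, this layer is the direct sum of
irreducible $\mathfrak{sl}_2$-modules with highest weights $\lambda-\gamma$,
where $\gamma=\beta$, $\alpha+\beta$ and (if $s\ge2$) $2\alpha+\beta$.

If the summand for $\gamma$ maps to zero in $L$, then its highest weight vector
is killed by all positive root vectors. Comparing eigenvalues of the Casimir
element gives $\bra{\lambda+\rho}{\gamma^\vee}\equiv1\pmod p$. For the three
roots this says, respectively, that
$$
p\mid a,\qquad p\mid s+2a+2,\qquad p\mid s+a+1 .
$$
The first is false. The last two cannot both hold, because $0<s<p$. So if
$s\ge2$, at least two summands embed in $L_1$. Each contains the weight
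$\lambda-2\alpha-\beta$, a contradiction.

Therefore $s=1$. Both summands contain $\lambda-\alpha-\beta$, so the second
maps to zero, and $p$ divides $s+2a+2=2t+1$. As $t\le p$, we get $p=2t+1$. Thus
for large $t$ the inequality $\dim L\le\phi(t)$ forces case (2) of the theorem.
In that case $\dim L=(p^n-1)/2=\phi(t)$ by \cite{zs}.
\end{proof}

\section{Exceptional groups} \label{sec:EFG}

It remains to prove that the exponent in Theorem~\ref{main1} is optimal. For
classical groups this follows from Theorems~\ref{main2} and~\ref{main3}. For
exceptional groups we reduce a minimal highest weight module modulo $p$, in the
spirit of \cite{bl}.

Let $\g_\CC$ be an exceptional complex simple Lie algebra. Joseph \cite{joseph}
constructed a primitive ideal of $U(\g_\CC)$, with rational infinitesimal
character, whose quotient has Gelfand--Kirillov dimension $2d$, the dimension of
the minimal nilpotent orbit. By Duflo's theorem \cite{duflo}, it is the
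annihilator of a simple highest weight module $E=U(\g_\CC)v_\mu$, and the
coordinates of $\mu$ in the basis $\omega_i$ are rational. The Gelfand--Kirillov
dimension of a simple highest weight module is half that of the corresponding
primitive quotient \cite[Kap.~10]{jantzen2}. Thus $E$ is infinite-dimensional
and $\dim U_c(\g_\CC)v_\mu=O(c^d)$.

Let $p$ be large, let $R=\ZZ_{(p)}$, and let $\g_R$ be the Chevalley form over
$R$. Let $\lambda$ be the restricted weight congruent to $\mu$ modulo $p$. Then
$U(\g_R)v_\mu\otimes_RK$ is a nonzero quotient of the Verma module for $\g$ with
highest weight $\lambda$, compatibly with the grading by the root lattice. That
Verma module has a unique simple graded quotient, namely $L(\lambda)$. So
$U(\g_R)v_\mu\otimes_RK$ maps onto $L(\lambda)$.

Each $f_\gamma^p$ kills $L(\lambda)$. Hence $L(\lambda)$ is spanned by the image
of $U_c(\g_R)v_\mu$ for $c=p|\Phi^+|$, which is a free $R$-module of rank
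$O(p^d)$. So $\dim L(\lambda)=O(p^d)$.

Finally, since $E$ is infinite-dimensional, some coordinate $r/s$ of $\mu$,
with $s>0$, is not a nonnegative integer. If $a_i$ is the corresponding
coordinate of $\lambda$, then $sa_i-r$ is a nonzero multiple of $p$. Thus
$t\ge a_i\ge(p-|r|)/s$, and $\dim L(\lambda)=O(t^d)$. This completes the proof
of Theorem~\ref{main1}.

\end{document}
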